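\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\oC}{\overline{C}}
\newcommand{\oX}{\overline{X}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\trop}{Trop}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
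\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Well-Poised Complexity-One $T$-Varieties of Arbitrary Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which normal affine complexity-one $T$-varieties have an equivariant well-poised embedding, in every genus and characteristic. The rational case is a theorem of Ilten and Manon. Such an embedding always exists if the base curve has at least two punctures, and is otherwise governed by torsion in its Jacobian. We also find, in every complexity, all function fields $F$ such that every normal affine $T$-variety with field of invariants $F$ has such an embedding. Finally, we show that for $\KK^*$-surfaces in characteristic zero, allowing non-equivariant embeddings does not change the classification.
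\end{abstract}
\maketitle

\section{Introduction}

We work over an algebraically closed field $\KK$ with the trivial valuation. Let $X=\spec R$ be an affine variety. A tuple $\B=(b_1,\dots,b_n)$ of non-zero generators of $R$ embeds $X$ in $\Aff^n$ with a prime ideal $I\subset\KK[\bx]$. We write $X^\circ=X\cap(\KK^*)^n$.

\begin{defn}[\cite{IM}]
The generating set $\B$, or the embedding it defines, is \emph{well-poised} if $\In_w(I)$ is prime for every $w\in\trop(X^\circ)$.
\end{defn}

A \emph{$T$-variety} is a normal variety $X$ with an effective action of a torus $T$, and its \emph{complexity} is $\dim X-\dim T$. We call an affine $T$-variety \emph{equivariantly well-poised} if it has a well-poised generating set consisting of homogeneous elements. Ilten and Manon proved that every affine rational complexity-one $T$-variety is equivariantly well-poised \cite{IM}. Cummings and Manon extended this to arrangement varieties, whose base is a projective space, and gave a sufficient condition for other bases \cite{CM}. Well-poised hypersurfaces are studied in \cite{CDMRV}. Ilten and Wrobel found non-normal rational cones without finite Khovanskii bases for any full rank homogeneous valuation \cite{IW}, so normality cannot be dropped.

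In this paper we remove the rationality hypothesis and obtain a necessary and sufficient condition. An affine complexity-one $T$-variety is given by a polyhedral divisor $\D$ on a smooth curve $C$. This assigns a $\QQ$-divisor $\D(u)$ to each character $u$ in the weight cone, see \S\ref{sec:pdiv}. The \emph{punctures} of $C$ are the points of its smooth completion $\oC$ which do not lie in $C$.

\begin{thm}[Theorems \ref{thm:affine}, \ref{thm:proj}, \ref{thm:general} and Corollary \ref{cor:low}]\label{main}
Let $X=X(\D)$ be an affine complexity-one $T$-variety whose base curve $C$ has genus $g$.
\begin{enumerate}
\item If $C$ has at least two punctures, then $X$ is equivariantly well-poised.
\item If $C$ has one puncture, then $X$ is equivariantly well-poised if and only if every $\D(u)$ has a positive multiple which is principal on $C$.
\item If $C$ is projective, then $X$ is equivariantly well-poised if and only if $\D$ is equivalent to a polyhedral divisor supported on a finite set $S$ such that
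\begin{enumerate}
\item the difference of any two points of $S$ is torsion, and
\item for every $P\in S$ and every divisor $A$ of degree at most $2g+1$ of the form $kP$ or $\lfloor\D(u)\rfloor-kP$ with $k\geq0$, if $|A|$ has a member avoiding $P$, then it has a member supported on $S\setminus\{P\}$.
\end{enumerate}
\end{enumerate}
The condition in \textup{(3)} always holds if $g=0$. If $g=1$, it says that for some choice of origin, $\D$ is equivalent to a polyhedral divisor supported on torsion points. For a general curve in characteristic zero, it never holds if $g\geq3$, and if $g=2$ it says that $\D$ is equivalent to a polyhedral divisor supported on Weierstrass points.
\end{thm}

By (a), condition (b) involves only finitely many divisor classes. In characteristic zero and genus $g\geq2$ there are also only finitely many candidates for $S$. For special curves of genus $g\geq2$ our answer is this criterion rather than a list.

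It is well known that a single valuation on a section ring of a curve needs a torsion condition in order to have a finitely generated value semigroup, see \cite{LM,And}. The additional difficulty here is one of closure. Adding a generator to repair one cone of $\trop(X^\circ)$ creates new cones at the zeros of that generator, and these must be prime as well. Over an affine curve we close the process by placing the zeros in a grid with principal rows and columns. Over a projective curve it can fail to close even when all divisor classes of degree zero are torsion. This failure also lets us determine, in every complexity, the birational types for which the theorem of Ilten and Manon holds without further hypotheses.

\begin{thm}[Theorem \ref{thm:fields}]
Let $F$ be a finitely generated field extension of $\KK$. All affine $T$-varieties with $\KK(X)^T\cong F$, for all tori $T$, are equivariantly well-poised if and only if $F=\KK$, or $F\cong\KK(t)$, or $\KK=\Fp$ and $F$ is the function field of an elliptic curve.
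\end{thm}

In particular, the theorem of \cite{IM} fails for rational $T$-varieties in every complexity at least two, over every $\KK$. On the positive side, Proposition \ref{prop:product} extends the theorem of \cite{CM} on arrangement varieties to products of a projective space with suitable curves of any genus. Moreover, over $\Fp$ the obstruction in complexity one disappears after a finite quotient.

\begin{thm}[Theorem \ref{thm:Fp}]
Over $\Fp$, every affine complexity-one $T$-variety has an equivariantly well-poised quotient by a finite subgroup scheme of $T$.
\end{thm}

Our last result concerns arbitrary embeddings.

\begin{thm}[Theorem \ref{thm:noneq}]
In characteristic zero, a normal affine $\KK^*$-surface with a well-poised embedding is equivariantly well-poised.
\end{thm}

Thus a normal cone over a general curve of genus at least three has no well-poised embedding at all. The analogous theorem is false in every dimension at least three (Example \ref{ex:bundle}), and we do not classify non-equivariant embeddings there.

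The paper is organized as follows. In \S\ref{sec:val} we translate the well-poised property into a statement about orders of vanishing. We treat affine base curves in \S\ref{sec:affine} and projective ones in \S\ref{sec:proj}. Higher complexity is the subject of \S\ref{sec:higher}, and non-equivariant embeddings that of \S\ref{sec:noneq}.

\section{Valuations and Initial Ideals}\label{sec:val}

\subsection{Basics}
Fix $R$, $\B$ and $I$ as above. A \emph{(Laurent) monomial} is a non-zero scalar times a (Laurent) monomial in the $b_i$. Valuations are real valuations of the fraction field which are trivial on $\KK$. We set $w(v)=(v(b_1),\dots,v(b_n))$ and use two standard facts, see \cite{BG} and \cite[Chapters 2 and 3]{MS}.
\begin{enumerate}
\item[(T1)] $\trop(X^\circ)$ is the set of all vectors $w(v)$.
\item[(T2)] We have $\dim\KK[\bx]/\In_w(I)\leq\dim R$, and $\In_{w'}(\In_w(I))=\In_{w+\epsilon w'}(I)$ for small $\epsilon>0$.
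\end{enumerate}
For inhomogeneous ideals, (T2) follows by homogenizing. It implies that if $\B$ is well-poised and $w\in\trop(X^\circ)$, then the variables form a well-poised generating set of $\KK[\bx]/\In_w(I)$.

We say that $\B$ is \emph{adapted} to $v$ if each space $\{f\in R\mid v(f)\geq a\}$ is spanned by monomials. The following lemma is a variant of the correspondence of Kaveh and Manon between Khovanskii bases and prime cones \cite{KM}.

\begin{lemma}\label{lemma:key}
Let $v$ be a valuation and $w=w(v)$.
\begin{enumerate}
\item If $\B$ is adapted to $v$, then $\In_w(I)$ is prime.
\item Suppose that $\B$ is well-poised, that $v$ is integer-valued, and that the initial forms of the $b_i$ generate a subalgebra of $\gr_vR$ of dimension $\dim R$. Then $\B$ is adapted to $v$, and these initial forms are a well-poised generating set of $\gr_vR$.
\end{enumerate}
\end{lemma}
\begin{proof}
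Let $\phi:\KK[\bx]\to\gr_vR$ send $x_i$ to the initial form of $b_i$. Its kernel is a $w$-homogeneous prime ideal containing $\In_w(I)$.

For (1), let $p\in\ker\phi$ be homogeneous of weight $a$. Then $v(p(\B))>a$, so $p(\B)=q(\B)$ for a polynomial $q$ all of whose terms have weight greater than $a$. Hence $p=\In_w(p-q)\in\In_w(I)$.

For (2), the ideal $\In_w(I)$ is prime, so it equals $\ker\phi$ by comparing dimensions. Write a non-zero $f\in R$ as $p(\B)$. If the weight of $\In_w(p)$ is less than $v(f)$, then $\In_w(p)\in\ker\phi$, so $\In_w(p)=\In_w(q)$ for some $q\in I$. Replacing $p$ by $p-q$ raises this weight by at least one. After finitely many steps all terms have weight at least $v(f)$. Thus $\B$ is adapted to $v$, so $\phi$ is surjective, and (T2) gives the last claim.
\end{proof}

\subsection{Complexity One}\label{sec:c1}
Let $M$ be a lattice and $F$ the function field of a smooth projective curve $\oC$. Consider a finitely generated graded subalgebra
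\[R=\bigoplus_{u\in M}R_u\chi^u\subset F[M],\qquad R_u\subset F,\]
with the same fraction field as $F[M]$. We do not yet assume that $R$ is normal. Let $\B$ consist of homogeneous generators $b_i=f_i\chi^{u_i}$. The \emph{boundary} $S(\B)\subset\oC$ is the finite set of zeros and poles of the Laurent monomials of degree zero. For $P\in\oC$, set $R_u(P,k)=\{f\in R_u\mid\ord_Pf\geq k\}$ and consider the condition
\begin{equation}\tag{$*_P$}
R_u(P,k)\chi^u\text{ is spanned by monomials for all }u\in M,\ k\in\ZZ.
\end{equation}
This condition persists when $\B$ is enlarged. Neither it nor $S(\B)$ changes if we replace $\chi^u$ by $h(u)\chi^u$ for a homomorphism $h:M\to F^*$. Since the $u_i$ generate $M$, we can arrange in this way that every $\chi^u$ is a Laurent monomial. We then say that the characters are \emph{normalized}. In that case the $f_i$ have no zeros or poles outside $S(\B)$.

\begin{prop}\label{prop:crit}
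The set $\B$ is well-poised if and only if $(*_P)$ holds for all $P\in S(\B)$.
\end{prop}
\begin{proof}
Normalize the characters. Suppose that $\B$ is well-poised and $P\in S(\B)$. Let $v(\sum f_u\chi^u)=\min_u\ord_Pf_u$. The initial form of $b_i$ has degree $(u_i,\ord_Pf_i)$ in the natural $M\times\ZZ$-grading of $\gr_vR$. As $P\in S(\B)$, these degrees generate a group of rank $\rank M+1=\dim R$. Lemma \ref{lemma:key}(2) gives $(*_P)$.

Conversely, let $v_0$ be any valuation. Its restriction to $F$ is $c\cdot\ord_P$ for some $P$ and $c\geq0$. If $P\notin S(\B)$, replace $c$ by zero. The valuation
\[v\Big(\sum f_u\chi^u\Big)=\min_u\big(c\cdot\ord_Pf_u+v_0(\chi^u)\big)\]
satisfies $w(v)=w(v_0)$. The set $\B$ is adapted to $v$: this is $(*_P)$ if $c>0$, and is automatic if $c=0$. We conclude by (T1) and Lemma \ref{lemma:key}(1).
\end{proof}

\subsection{Polyhedral Divisors}\label{sec:pdiv}
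Let $C\subset\oC$ be a non-empty open set and $\omega\subset M_\QQ$ a full-dimensional rational polyhedral cone. We regard a \emph{polyhedral divisor} as a positively homogeneous, piecewise linear map $\D:\omega\to\Div_\QQ C$ with $\D(u)+\D(u')\leq\D(u+u')$. A divisor is \emph{$\QQ$-principal} if a positive multiple is principal. We call $\D$ \emph{proper} if $C$ is affine, or if $\deg\D(u)>0$ on the interior of $\omega$ and $\D(u)$ is $\QQ$-principal whenever it has degree zero. For proper $\D$, the algebra
\[A(\D)=\bigoplus_{u\in\omega\cap M}H^0(C,\lfloor\D(u)\rfloor)\chi^u\]
is finitely generated, $X(\D)=\spec A(\D)$ is a complexity-one $T$-variety, and every affine complexity-one $T$-variety arises in this way. See \cite[Theorems 3.1 and 3.4]{AH}, and \cite{Lan} for arbitrary characteristic. From now on $\D$ is proper. Two polyhedral divisors are \emph{equivalent} if they differ by $u\mapsto\dv h(u)$ for a homomorphism $h:M\to F^*$. This corresponds to the change of characters in \S\ref{sec:c1}.

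The next lemma is the multigraded form of the known torsion obstruction mentioned in the introduction.

\begin{lemma}\label{lemma:torsion}
Let $P\in\oC$ satisfy $C\cup\{P\}=\oC$. If some finite homogeneous generating set of $R=A(\D)$ satisfies $(*_P)$, then every $\D(u)$ is $\QQ$-principal on $\oC\setminus\{P\}$.
\end{lemma}
\begin{proof}
Let $\D'(u)$ be the restriction of $\D(u)$ to $\oC\setminus\{P\}$ and $d(u)$ its degree. For $0\neq f\in R_u$, the divisor $\dv f+\D'(u)$ on $\oC\setminus\{P\}$ is effective of degree $d(u)-\ord_Pf$. By $(*_P)$, the pairs $(u,\ord_Pf)$ form a finitely generated semigroup.

Let $u$ be interior to $\omega$ and let $m$ be large and divisible. By Riemann--Roch, $m\D'(u)-(md(u)-g)P$ has a non-zero section $f$ on $\oC$. It lies in $R_{mu}$, because either $P\notin C$ or $m\deg\D(u)\geq g$. We have $md(u)-g\leq\ord_Pf\leq md(u)$. Hence $(u,d(u))$ lies in the closed rational cone spanned by the semigroup, and by continuity this holds for all $u\in\omega$. A positive multiple of $(u,d(u))$ therefore lies in the semigroup. The corresponding effective divisor has degree zero, so it vanishes.
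\end{proof}

\section{Affine Base Curves}\label{sec:affine}

We begin with the construction that closes the process of adding generators.

\begin{lemma}\label{lemma:grid}
Let $C$ be a smooth affine curve and $Z\subset C$ a finite set. There is a finite set $\mathcal H$ of non-zero regular functions on $C$ such that every point of $Z$ is a zero of a member of $\mathcal H$, and the maximal ideal of every zero of a member of $\mathcal H$ is generated by members of $\mathcal H$.
\end{lemma}
\begin{proof}
If $g=0$, all maximal ideals are principal. Let $g\geq1$, and embed $\oC$ in its Jacobian $J$ so that a puncture maps to $0$. Enlarge $Z$ to a set of distinct points $P_{ii}$, indexed by $i\in\ZZ/k$, with $k>6g$. We will find further points $P_{ij}\in C$ for $j-i\in\{1,\dots,6g\}$ such that all points are distinct and every row and column of the array $(P_{ij})$ sums to zero in $J$. Row $i$ and column $j$ are then the divisors on $C$ of functions $h_i$ and $h_j'$. The maximal ideal of $P_{ij}$ is $(h_i,h_j')$, so these functions form the desired set.

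Let $L=\{(a,b)\in\ZZ^k\times\ZZ^k\mid\sum a_i=\sum b_j\}$ and $G=L\otimes J$. For $1\leq s\leq3g$, let $E_s$ be the set of positions $(i,j)$ with $j-i\in\{2s-1,2s\}$. These are the edges of a connected bipartite graph on all rows and columns. Taking row and column sums therefore gives a surjection $\ZZ^{E_s}\to L$.

Divide the sets $E_s$ into three blocks of $g$ sets each. For the $l$th block, row and column sums define a morphism $\phi_l:\oC{}^{2kg}\to G$. Choose $g$ points of $\oC$ whose tangent lines $\tau_1,\dots,\tau_g$ span $\Lie J$. Put the first point in all positions of the first set of the block, the second in all positions of the second, and so on. At this point the differential of $\phi_l$ has image $\sum_s L\otimes\tau_s=\Lie G$. So $\phi_l$ is smooth on a dense open set $U_l$. Shrink $U_l$ so that the coordinates of each of its points are distinct and lie in $C\setminus Z$.

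Let $\gamma\in G$ be the row and column sums of the diagonal, and set
\[V=\{(y_1,y_2,y_3)\in U_1\times U_2\times U_3\mid\phi_1(y_1)+\phi_2(y_2)+\phi_3(y_3)=-\gamma\}.\]
This is non-empty, since each $\phi_l(U_l)$ is dense and open in $G$. For $l\neq l'$, the projection $V\to U_l\times U_{l'}$ is a base change of the third smooth map, so it is open. Hence the condition that $y_l$ and $y_{l'}$ have no coordinate in common holds on a dense open subset of $V$. A point in all three of these subsets gives the array.
\end{proof}

\begin{thm}\label{thm:affine}
Let $C$ be affine. Then $X(\D)$ is equivariantly well-poised if and only if $C$ has at least two punctures or every $\D(u)$ is $\QQ$-principal on $C$. In this case, every finite homogeneous generating set of $A(\D)$ extends to a homogeneous well-poised one.
\end{thm}
\begin{proof}
Let $R=A(\D)$. Suppose that $P$ is the only puncture and that $\B$ is homogeneous and well-poised. As $R_0=\KK[C]$ is spanned by monomials, one of them has a pole at $P$. So $P\in S(\B)$, and necessity follows from Proposition \ref{prop:crit} and Lemma \ref{lemma:torsion}.

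For the converse, we first observe that for every $P\in\oC$ the $M\times\ZZ$-graded algebra $\bigoplus_{u,k}R_u(P,k)$ comes from a proper polyhedral divisor.
\begin{itemize}
\item If $P\in C$, replace the coefficient $\D_P(u)$ of $P$ by $\min\{\D_P(u),-k\}$.
\item If $P$ is one of several punctures, take $\D(u)-kP$ on the affine curve $C\cup\{P\}$.
\item If $P$ is the only puncture, take $\D(u)-kP$ on $\oC$, defined on the cone where $u\in\omega$ and $k\leq\deg\D(u)$. This is proper because $\D(u)$ is $\QQ$-principal on $C$.
\end{itemize}
This algebra is therefore finitely generated. So $(*_P)$ can be achieved by adding finitely many homogeneous generators to any generating set of $R$.

Start with homogeneous generators $f_i\chi^{u_i}$. Let $S_0$ consist of the punctures and the zeros and poles of the $f_i$. Add generators $f_j'\chi^{u'_j}$ so that $(*_P)$ holds for all $P\in S_0$. Let $Z$ be the set of zeros and poles of the $f_j'$ in $C$, and add the functions $\mathcal H\subset R_0$ of Lemma \ref{lemma:grid}. Call the result $\B$.

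Any $P\in S(\B)\setminus S_0$ is a zero of a member of $\mathcal H$, so its maximal ideal $\mathfrak m_P$ is generated by monomials. For $u\in\omega\cap M$, the fractional ideal $R_u$ is spanned by products of the $f_i$, which are units at $P$. Hence $R_u(P,k)=\mathfrak m_P^{\max\{k,0\}}R_u$, and $(*_P)$ follows. By Proposition \ref{prop:crit}, $\B$ is well-poised.
\end{proof}

\section{Projective Base Curves}\label{sec:proj}

\subsection{Poised Sets}
In this section $C$ is projective of genus $g$. Let $S\subset C$ be finite and $P\in S$. We say that $S$ \emph{represents} a divisor $A$ \emph{at $P$} if either $|A|$ has no member avoiding $P$, or it has a member supported on $S\setminus\{P\}$. An \emph{$S$-unit} is a function whose divisor is supported on $S$.

\begin{defn}
A non-empty finite set $S$ is \emph{poised} if the differences of its points are torsion and $S$ represents $mP$ at $P$ for all $P\in S$ and $m\geq0$. It is \emph{poised for $\D$} if $\D$ is equivalent to a polyhedral divisor supported on $S$, and $S$ represents $\lfloor\D(u)\rfloor-kP$ at $P$ for all $u\in\omega\cap M$, $P\in S$ and $k\geq0$.
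\end{defn}

The system $|mP|$ has a member avoiding $P$ exactly when $m$ lies in the Weierstrass semigroup $H(P)$. This semigroup has $g$ gaps, so it is generated by elements at most $2g+1$. In the first definition it thus suffices to take $m\leq2g+1$.

\begin{thm}\label{thm:proj}
The variety $X(\D)$ is equivariantly well-poised if and only if some set is poised for $\D$. If $\D$ is supported on a finite set $S$, then $S$ is poised for $\D$ if and only if $S$ is poised and, for each $P\in S$, represents at $P$ those divisors $\lfloor\D(u)\rfloor-kP$ with $k\geq0$ which have degree at most $2g+1$.
\end{thm}
\begin{proof}
Let $\B$ be homogeneous and well-poised, let $S=S(\B)$, and normalize the characters. Every $R_u$ is then spanned by $S$-units. A multiple of each $\D(u)$ is base point free, so $\D$ is supported on $S$. For $P\in S$, condition $(*_P)$ shows that every order of vanishing at $P$ which occurs in $R_u$ is attained by an $S$-unit in $R_u$. This says that $S$ is poised for $\D$.

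Conversely, let $S$ be poised for $\D$. We may assume that it supports $\D$, and we imitate the semi-canonical embedding of \cite{IM}. Let $\Lambda$ be the lattice of $S$-units modulo constants. The pairs $(f,u)\in\Lambda\times(\omega\cap M)$ with $\dv f+\D(u)\geq0$ are the lattice points of a rational polyhedral cone. Let $\B$ consist of the elements $f\chi^u$ given by a finite generating set of this monoid. For $P\in S$, every order at $P$ occurring in the finite-dimensional space $R_u$ is attained by a monomial. Hence $\B$ generates $R$ and satisfies $(*_P)$. Since $S(\B)\subset S$, it is well-poised.

In this situation Lemma \ref{lemma:torsion} gives $\D(u)\sim_\QQ\deg\D(u)\cdot P$ for all $P\in S$, so the differences of points of $S$ are torsion. There are then $u$ for which $\D(u)$ is integral and linearly equivalent to $dP$, with $d$ arbitrarily large. Thus $S$ represents every $mP$ at $P$, and $S$ is poised.

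Finally, assume the conditions in low degree, and let $A=\lfloor\D(u)\rfloor-kP$ have degree $d>2g+1$. The members of $|A|$ have $d+1-g$ different multiplicities at $P$, and $H(P)$ has $g$ gaps. So some $m\in\{1,\dots,d\}$ is such a multiplicity and lies in $H(P)$. By induction on $d$, the system $|A-mP|$ has a member supported on $S\setminus\{P\}$. So does $|mP|$, and their sum lies in $|A|$.
\end{proof}

\subsection{Low Genus and Cyclic Covers}
Call a non-empty finite set $S$ \emph{universal} if at each of its points it represents every divisor supported on $S$. Such a set is poised for every polyhedral divisor that it supports.

\begin{cor}\label{cor:low}
If $g=0$, then $X(\D)$ is equivariantly well-poised. If $g=1$, then $X(\D)$ is equivariantly well-poised if and only if, for some choice of origin, $\D$ is equivalent to a polyhedral divisor supported on torsion points.
\end{cor}
\begin{proof}
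On $\PP^1$, any finite set with at least two points is universal. For $g=1$, necessity follows by choosing the origin in a set poised for $\D$. For sufficiency we show that a finite subgroup $S$ of order at least three is universal. Let $A$ be supported on $S$ of degree $d$, and let $s\in S$ be its sum in the group law. If $d\leq1$, then $|A|$ has at most one member, and it is supported on $S$. If $d\geq2$, then $s$ is a sum of $d$ elements of $S\setminus\{P\}$. Indeed, after choosing $d-2$ of them freely, at most two values are forbidden for the next one.
\end{proof}

\begin{ex}\label{ex:elliptic}
Let $C$ be an elliptic curve with origin $O$. An ample integral divisor is linearly equivalent to a multiple of a point, so its section ring is equivariantly well-poised. On the other hand, let $\D(u)=\frac u2(O+Q)$ for $u\geq0$, where $Q\neq O$. Equivalence preserves fractional parts, so $X(\D)$ is equivariantly well-poised if and only if $Q$ is torsion.
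\end{ex}

\begin{prop}\label{prop:cyclic}
Let $C\to\PP^1$ be a cyclic cover of degree $\ell\geq2$, with $\ell$ invertible in $\KK$, which is totally ramified at each ramification point. The set $S$ of ramification points is universal.
\end{prop}
\begin{proof}
Choose the coordinate $t$ so that $\infty$ is a branch point. The cover is given by $y^\ell=\prod(t-a_i)^{m_i}$, where $y$ is an $S$-unit whose order at each $P\in S$ is prime to $\ell$. A divisor $A$ supported on $S$ is Galois invariant. Hence $H^0(C,A)=\bigoplus_{j=0}^{\ell-1}y^jH^0(\PP^1,A_j)$ for divisors $A_j$ supported on the branch points. Orders at $P$ in different summands are different modulo $\ell$. In each summand, every order is attained by an $S$-unit, by the genus zero case.
\end{proof}

\subsection{General Curves}
Let $\KK$ have characteristic zero and let $g\geq2$. We use the uniform Manin--Mumford theorem of K\"uhne \cite[Theorem 2]{Kuh}: there is a constant $c(g)$ such that a set of points with torsion differences on a smooth projective curve of genus $g$ has at most $c(g)$ elements. It is stated over $\CC$ and extends to $\KK$ by the Lefschetz principle. In particular, all sets poised for $\D$ lie among the at most $c(g)$ points $P$ with $\D(u)\sim_\QQ\deg\D(u)\cdot P$ for all $u$.

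\begin{lemma}\label{lemma:three}
Fix $N\geq1$. On a general curve of genus two, any three distinct points whose differences are $N$-torsion are Weierstrass points.
\end{lemma}
\begin{proof}
The curves for which this fails form a constructible set defined over $\QQ$. It suffices to find a non-empty analytic open set of complex curves outside it. If all three differences have order two, the points are Weierstrass points. Otherwise we obtain
\begin{equation}\label{eq:theta}
\Theta\cap(\Theta+a)\cap(\Theta+b)\neq\emptyset,
\end{equation}
where $\Theta$ is the theta divisor and $a,b,a-b$ are non-zero $N$-torsion points, at most one of which has order two. For each of the finitely many such pairs $a,b\in(\frac1N\ZZ/\ZZ)^4$, condition \eqref{eq:theta} defines a closed analytic subset of the Siegel upper half space. Jacobians form a dense open subset of that space, so it suffices to show that \eqref{eq:theta} fails somewhere.

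Split $\ZZ^4$ into two orthogonal symplectic planes. Among the elements of order $m\geq2$ in $(\QQ/\ZZ)^4$, the proportion having a zero component is
\[2m^{-2}\prod_{\ell\mid m\text{ prime}}(1+\ell^{-2})^{-1}\leq\frac2{m^2+1}.\]
The group $\mathrm{Sp}_4(\ZZ)$ is transitive on the elements of order $m$, and $\frac25+\frac15+\frac15<1$. So there is a splitting for which none of $a,b,a-b$ has a zero component. On a corresponding product of elliptic curves, $\Theta=(E_1\times0)\cup(0\times E_2)$. A point in \eqref{eq:theta} would lie on translates of the same component of $\Theta$ in two of the three sets. One of $a,b,a-b$ would then have a zero component.
\end{proof}

\begin{thm}\label{thm:general}
The projective curves of genus $g\geq2$ which are the base of some equivariantly well-poised $X(\D)$ have Zariski closure of dimension $2g-1$ in $\mathcal M_g$. In particular, a general curve of genus $g\geq3$ is not such a base. On a general curve of genus two, $X(\D)$ is equivariantly well-poised if and only if $\D$ is equivalent to a polyhedral divisor supported on Weierstrass points.
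\end{thm}
\begin{proof}
Let $S$ be poised. Let $\Lambda\subset\ZZ^S$ be generated by the principal divisors supported on $S$ whose coefficients have absolute value at most $2g+1$. Since $|S|\leq c(g)$, there are finitely many possibilities for $\Lambda$. So some $N$ depending only on $g$ kills the torsion of $\ZZ^S/\Lambda$.

For $P\in S$ and $m\in H(P)$ with $0<m\leq2g+1$, fix $E_{P,m}\in|mP|$ supported on $S\setminus\{P\}$. Call a non-empty subset of $S$ \emph{stable} if with each point $P$ it contains the supports of all $E_{P,m}$. Let $\phi:S\to\QQ$ annihilate $\Lambda$. Then $\phi(P)$ is the average of $\phi$ over $E_{P,m}$. Within a stable set, the points where $\phi$ is maximal therefore form a stable set, as do those where it is minimal. Hence every such $\phi$ is constant on a minimal stable set $S'$, and so $N(P-Q)\sim0$ for $P,Q\in S'$. Moreover $|S'|\geq3$. Indeed, $S'$ is not a single point, and $S'=\{P,Q\}$ would give $mP\sim mQ$ for both $m=2g$ and $m=2g+1$.

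Thus $C$ has a map of degree $N$ to $\PP^1$ which is totally ramified over $0$ and $\infty$. By Riemann--Hurwitz it has at most $2g$ other branch points, one of which can be scaled to $1$. Such curves lie in the images of finitely many Hurwitz spaces of dimension at most $2g-1$. Conversely, all hyperelliptic curves occur by Proposition \ref{prop:cyclic}. This proves the first claim, and $2g-1<3g-3$ for $g\geq3$.

Now let $C$ be general of genus two. By Lemma \ref{lemma:three}, minimal stable sets consist of Weierstrass points. For Weierstrass points $W,W'\in S$ we have $2(W-W')\in\Lambda$. So the maximum and minimum of $\phi$ on $S$ agree. It follows that all differences in $S$ are $N$-torsion, and by the same lemma $S$ consists of Weierstrass points. The converse is Proposition \ref{prop:cyclic}.
\end{proof}

\subsection{Curves over $\Fp$}

\begin{prop}\label{prop:Fp}
If $\KK=\Fp$, every finite set $Z\subset C$ is contained in a poised set.
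\end{prop}
\begin{proof}
All differences are torsion. Let $\eta$ be the generic point of $C$, viewed as a point over an algebraic closure $\overline F$ of $F=\KK(C)$. By semicontinuity, $H(P)=H(\eta)$ for all but finitely many $P$.

Let $m$ be one of the minimal generators of $H(\eta)$. The fibers of a function with polar divisor $m\eta$ form a line in $\Sym^mC_{\overline F}$. Normalize a component of its preimage in $C^m_{\overline F}$ which dominates it. We obtain a smooth projective curve $W$, a point $o\in W$, and non-constant maps $\pi_1,\dots,\pi_m:W\to C_{\overline F}$ with
\[\pi_i(o)=\eta,\qquad\sum_i\pi_i(x)\sim m\eta\quad\text{for all }x\in W.\]
These data, for all $m$, are defined over a finite extension of $F$. They spread out over a smooth curve $B$ with a dominant map $\rho:B\to C$. So we have smooth projective families of connected curves $W_b$, $b\in B$, with points $o_b$ and non-constant maps $\pi_i$ of fixed degrees, satisfying the same relations with $\rho(b)$ in place of $\eta$. Factor $\rho$ as a purely inseparable map $B\to C'$ followed by a finite separable map $\psi:C'\to C$ of smooth projective curves.

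Enlarge $Z$ to contain the points with $H(P)\neq H(\eta)$, the branch points of $\psi$, and the images of the points of $C'$ not in the image of $B$. For each $P\in Z$ and each minimal generator $m$ of $H(P)$, choose a member of $|mP|$ avoiding $P$. Let $Z'$ be the union of $Z$ and the supports of these divisors. Take $\FF_q$ such that all the data above and all points of $\psi^{-1}(Z')$ are defined over it. We claim that $S=\psi(C'(\FF_q))$ is poised once $q$ is large. The required condition holds at the points of $Z$ by construction.

Let $P\in S\setminus Z$, say $P=\psi(b')$ with $b'\in C'(\FF_q)$. The unique point $b\in B$ over $b'$ is also rational. For a minimal generator $m$ of $H(P)$, consider
\[V_b=\{(x,c_1,\dots,c_m)\in W_b\times(C')^m\mid\pi_i(x)=\psi(c_i)\text{ for all }i\}.\]
It is finite over $W_b$ and \'etale over $o_b$, so $(o_b,b',\dots,b')$ is a smooth rational point. The unique component through this point is a geometrically irreducible curve defined over $\FF_q$. It lies in a fixed projective space, with degree bounded independently of $b$ and $q$. By the Lang--Weil estimate \cite{LW} it has $q+O(\sqrt q)$ rational points, with a uniform constant. Only boundedly many have $\pi_i(x)=P$ for some $i$. Any other gives a member $\sum\pi_i(x)$ of $|mP|$ supported on $S\setminus\{P\}$.
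\end{proof}

\begin{thm}\label{thm:Fp}
Let $\KK=\Fp$ and let $X=\spec R$ be an affine complexity-one $T$-variety. For some $N\geq1$, the quotient $X/T[N]=\spec\bigoplus_{u\in NM}R_u\chi^u$ is equivariantly well-poised. One can take $N=1$ if the base curve is affine or has genus at most one.
\end{thm}
\begin{proof}
The last claim follows from Theorem \ref{thm:affine} and Corollary \ref{cor:low}, since the points of the Jacobian are torsion. In the remaining case, choose a poised set $S$ supporting $\D$. For a suitable $N$, every $\D(u)$ with $u\in\omega\cap NM$ is integral and linearly equivalent to $\deg\D(u)\cdot P$ for all $P\in S$. Then $S$ is poised for $\D$ with respect to the lattice $NM$, and Theorem \ref{thm:proj} applies.
\end{proof}

\section{Higher Complexity}\label{sec:higher}

\subsection{Products with Arrangements}
Here we use proper polyhedral divisors on higher-dimensional bases, as in \cite{AH}. The case $s=0$ of the following result is the theorem of \cite{CM} on arrangement varieties.

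\begin{prop}\label{prop:product}
For $1\leq j\leq s$, let $S_j$ be a finite subset of a smooth curve $C_j$. Assume for each $j$ that either $C_j$ has at least two punctures, or $C_j$ is projective and $S_j$ is universal. Let $\D$ be a proper polyhedral divisor on $Y=\PP^c\times C_1\times\dots\times C_s$, supported on the preimages of the $S_j$ and of hyperplanes in $\PP^c$. Then $X(\D)$ is equivariantly well-poised.
\end{prop}
\begin{proof}
We claim that each factor $Y'$ has a finitely generated group $\Lambda\subset\KK(Y')^*/\KK^*$ with the following property. Every valuation $v_0$ agrees on $\Lambda$ with a valuation $v$ for which all spaces $\{f\in H^0(Y',E)\mid v(f)\geq a\}$ are spanned by elements of $\Lambda$. Here $E$ ranges over the divisors with the prescribed support.

For projective $C_j$, take the $S_j$-units. For affine $C_j$, apply Theorem \ref{thm:affine} to a generating set of $\bigoplus_EH^0(C_j,E)\chi^E$ containing $\chi^P$ for all $P\in S_j$, and take the Laurent monomials of degree zero. In both cases $v$ is $v_0$, or the trivial valuation if $v_0$ vanishes on $\Lambda$.

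For $\PP^c$, let $\ell_0,\dots,\ell_m$ define the hyperplanes, adding forms until they span all linear forms. Let $\Lambda$ be generated by the $\ell_i/\ell_0$, and give $\ell_i$ the weight $v_0(\ell_i/\ell_0)$. Choose a basis among the $\ell_i$ greedily, in order of decreasing weight, and let $v$ be the monomial valuation with these weights on this basis. Each $\ell_i$ is a combination of basis elements of at least its weight, so $v(\ell_i)=v_0(\ell_i/\ell_0)$. For $E=\sum e_iV(\ell_i)$, the required spanning sets consist of monomials in the basis divided by $\prod\ell_i^{e_i}$.

The tensor product of valuations on the factors is a valuation, because a tensor product of domains over $\KK$ is a domain. By the K\"unneth formula, the product $\Lambda$ of the groups above therefore has the same property on $Y$. Choose finitely many generators of the monoid of $(f,u)\in\Lambda\times(\omega\cap M)$ with $\dv f+\D(u)\geq0$. The corresponding elements $f\chi^u$ form a generating set $\B$ of $A(\D)$. Given a valuation $v_0$ on $\KK(X)$, choose $v$ on $\KK(Y)$ as above and extend it by $\min_u(v(f_u)+v_0(\chi^u))$. Then $w(v)=w(v_0)$ and $\B$ is adapted to $v$. Apply Lemma \ref{lemma:key}(1).
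\end{proof}

\subsection{Pairs of Pencils}
We next give an obstruction which works over every $\KK$. Call non-constant functions $f_1,f_2$ on a smooth projective curve $\Gamma$ \emph{incompatible} if there are points $P\neq Q$, lying in a common fiber of $f_1$ and in a common fiber of $f_2$, at which the ramification indices are $(1,1)$ for $f_1$ and $(1,2)$ for $f_2$. The first claim below is a special case of known results on correspondences without a core, see \cite{Kri,Bel}. We include the short proof.

\begin{lemma}\label{lemma:pencils}
Let $f_1,f_2$ be incompatible. There is a finite set $Z\subset\Gamma$ containing every finite set which is a union of fibers of both $f_1$ and $f_2$. Suppose that $R\subset\KK(\Gamma)[M]$ is as in \S\ref{sec:c1} and that, for $i=1,2$, some $R_u$ has a basis of two elements with ratio $f_i$. Then $S(\B)\subset Z$ for every homogeneous well-poised generating set $\B$.
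\end{lemma}
\begin{proof}
Consider the equivalence relation generated by lying in a common fiber of $f_1$ or of $f_2$. Both maps are separable, so only finitely many classes contain a ramification point. Suppose that $E\neq E'$ are finite classes containing none. Then $|E'|E-|E|E'$ is the pullback of a degree zero divisor on $\PP^1$ under both maps. Hence there is a non-constant $h\in\KK(f_1)\cap\KK(f_2)$. The ratio of the ramification indices of $h$ at $Q$ and $P$ is then both $1$ and $2$, which is absurd. So there are finitely many finite classes, and we let $Z$ be their union.

Let $R_u$ be as in the statement and let $P'\in S(\B)$. By $(*_{P'})$, the line of elements of maximal order at $P'$ in $R_u\chi^u$ is spanned by a monomial. Divide it by a monomial of degree $u$ outside this line. The result is a Laurent monomial of degree zero whose zero set is the fiber of $f_i$ through $P'$. Thus $S(\B)$ is a union of fibers of both maps.
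\end{proof}

\begin{prop}\label{prop:badcurve}
Every smooth projective curve $C$ of genus $g\geq2$ is the base of a normal affine $\KK^*$-surface which is not equivariantly well-poised.
\end{prop}
\begin{proof}
For general points, let
\[A_1=P+Q+P_1+\dots+P_{g-1},\qquad A_2=P+2Q+P_1+\dots+P_{g-2}.\]
Since $h^0(2Q)=1$ for general $Q$, removing any one point from $A_i$ leaves a non-special divisor of degree $g$. So the $|A_i|$ are base point free pencils, and they define incompatible functions. Let $Z$ be as in Lemma \ref{lemma:pencils}. Choose a divisor $A_0$ of very negative degree, and disjoint reduced divisors $E_1\in|A_1-2A_0|$ and $E_2\in|A_2-A_1-A_0|$ with $\deg E_1>|Z|$. Set
\[\D(u)=u\left(A_0+\tfrac12E_1+\tfrac13E_2\right),\qquad u\geq0.\]
Then $\deg\D(1)>0$, $\lfloor\D(2)\rfloor\sim A_1$ and $\lfloor\D(3)\rfloor\sim A_2$. The boundary of a homogeneous well-poised generating set would therefore lie in $Z$. By the proof of Theorem \ref{thm:proj}, it would also support a polyhedral divisor equivalent to $\D$, and so contain $E_1$. This is impossible.
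\end{proof}

\subsection{Fields of Invariants}

\begin{thm}\label{thm:fields}
Let $F/\KK$ be a finitely generated field extension. The following are equivalent.
\begin{enumerate}
\item For every torus $T$, every affine $T$-variety with $\KK(X)^T\cong F$ is equivariantly well-poised.
\item Either $F=\KK$, or $F\cong\KK(t)$, or $\KK=\Fp$ and $F$ is the function field of an elliptic curve.
\end{enumerate}
\end{thm}
\begin{proof}
The case $F=\KK$ is that of toric varieties, where every initial ideal on $\trop(X^\circ)$ is the toric ideal itself. The other cases of (2) imply (1) by Theorem \ref{thm:affine} and Corollary \ref{cor:low}. If $\KK$ is not the algebraic closure of a finite field, every elliptic curve over $\KK$ has a non-torsion point \cite{FJ}, so (1) fails by Example \ref{ex:elliptic}. Curves of higher genus are covered by Proposition \ref{prop:badcurve}. It remains to disprove (1) when $F$ has transcendence degree $c\geq2$. We construct a $T$-variety which degenerates to the situation of Lemma \ref{lemma:pencils}.

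\emph{Choice of functions.} Let $Y$ be a normal projective model of $F$. By the theorems of Bertini and Seidenberg \cite{Sei}, general linear forms $\ell_1,\dots,\ell_{c-1}$ cut out a chain of normal varieties $Y=Y_0\supset Y_1\supset\dots\supset Y_{c-1}=\Gamma$, where $\Gamma$ is a smooth curve. For a further general form $\ell_0$, the function $t_k=\ell_k/\ell_0$ is a uniformizer on $Y_{k-1}$ along $Y_k$.

Fix distinct points $P,Q\in\Gamma$. Choose forms $a_0,a_1,a_2$ of the same large degree as follows. The form $a_0$ cuts out a reduced prime divisor on $Y$ missing $P$ and $Q$. The forms $a_1$ and $a_2$ vanish on $\Gamma$ at $(P,Q)$ to orders $(1,1)$ and $(1,2)$ respectively. The functions $f_i=a_i/a_0$ are then incompatible on $\Gamma$. Let $Z$ be as in Lemma \ref{lemma:pencils}, and choose $\lambda\in\KK$ so that $t_c=f_1-\lambda$ has a zero on $\Gamma\setminus Z$. By descending induction on $k$, the functions $t_{k+1},\dots,t_c$ are algebraically independent on $Y_k$.

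The field $\KK(f_i)$ is algebraically closed in $F$. Indeed, its algebraic closure in $F$ gives a factorization $Y\dashrightarrow C'\to\PP^1$. The fibers of the first map define non-zero, algebraically equivalent effective divisors on $Y$. The polar divisor of $f_i$ is reduced and prime, and is a sum of $\deg(C'/\PP^1)$ of these divisors. So this degree is one.

\emph{The $T$-variety.} Let $M$ have basis $e_1,e_2$ and $\alpha_k,\beta_k,\gamma_k$ for $1\leq k\leq c$. Let $R$ be the integral closure in $F[M]$ of the algebra generated by
\[\chi^{e_i},\ f_i\chi^{e_i}\quad(i=1,2),\qquad\chi^{\alpha_k},\ \chi^{\beta_k},\ \chi^{\gamma_k},\ t_k\chi^{\alpha_k+\beta_k-\gamma_k}\quad(1\leq k\leq c).\]
As $F$ is finite over $\KK(t_1,\dots,t_c)$, the algebra $R$ is finitely generated and normal, with the same fraction field as $F[M]$. It defines a $T$-variety with field of invariants $F$.

The listed degrees span distinct extremal rays of a pointed cone. An element of $R$ in one of these degrees is therefore integral over the algebra generated by the listed elements of that degree. It follows that $R_{e_i}$ is spanned by $1$ and $f_i$, and that the pieces in the other listed degrees are one-dimensional. Consequently every $t_k$ is a Laurent monomial in any homogeneous generating set.

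\emph{The degeneration.} Suppose that $R^{(0)}=R$ has a homogeneous well-poised generating set. For $1\leq k\leq c-1$, let $R^{(k)}$ be the associated graded algebra of $R^{(k-1)}$ for the valuation $\sum f_u\chi^u\mapsto\min_u\ord_{Y_k}f_u$. Taking the initial form of $t_k$ as a new character, we have an inclusion
\[R^{(k)}\subset\KK(Y_k)[M\times\ZZ^k]\]
of algebras with the same fraction field. We claim that $R^{(k)}$ has a homogeneous well-poised generating set in which $t_{k+1},\dots,t_c$ are Laurent monomials. Assume this for $k-1$, and pass to the initial forms of the generators. Their Laurent monomials include $t_{k+1},\dots,t_c$ and elements of every degree in $M\times\ZZ^k$. So they generate an algebra of dimension $c+\rank M=\dim R^{(k-1)}$, and Lemma \ref{lemma:key}(2) proves the claim.

The piece of $R^{(c-1)}$ of degree $(e_i,0)$ is spanned by $1$ and $f_i|_\Gamma$. By Lemma \ref{lemma:pencils}, the boundary of its generating set lies in $Z$. But this boundary contains the zeros of $t_c$, a contradiction.
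\end{proof}

\section{Non-Equivariant Embeddings}\label{sec:noneq}

\begin{thm}\label{thm:noneq}
Let $\KK$ have characteristic zero, and let $X$ be a normal affine surface with an effective $\KK^*$-action. If $X$ has a well-poised embedding, then it is equivariantly well-poised.
\end{thm}
\begin{proof}
Write $X=\spec R$ with $R=A(\D)$ and $M=\ZZ$. Suppose that $X$ is not equivariantly well-poised but has a well-poised generating set $\B$. We may discard constant generators. The base $C$ has genus $g\geq1$. After a change of sign, either $C$ is projective and $\omega=\QQ_{\geq0}$, or $C$ has one puncture $\infty$ and $\D(1)$ is not $\QQ$-principal.

\emph{A completion with irreducible boundary.} In both cases some rational-valued valuation is negative on all non-constant elements of $R$. In the first case, take $\nu(\sum f_u\chi^u)=-\max\{u\mid f_u\neq0\}$. In the second, take $\min_u(\ord_\infty f_u-u\deg\D(1))$. Indeed, $\D(u)\leq u\D(1)$, so for $0\neq f\in R_u$ the divisor $\dv f+u\D(1)$ is effective on $C$. Its degree is $u\deg\D(1)-\ord_\infty f$, and it vanishes only if $u=0$ and $f$ is constant.

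Rescale the weight vector of this valuation to $-d$, where the $d_i$ are positive integers with greatest common divisor one. Then $G=\KK[\bx]/\In_{-d}(I)$ is a graded domain, and the variables form a well-poised generating set of it. Let $\oX$ be the closure of $X$ in $\PP(1,d_1,\dots,d_n)$. Its homogeneous coordinate ring is $G$ modulo $x_0$, and is normal after inverting $x_0$. So $\oX$ is normal, with integral boundary $\Gamma=\proj G$.

\emph{The projective case.} If the center of $\nu$ on $\oX$ is $\Gamma$, the leading forms of the $b_i$ generate an algebra of dimension two. By Lemma \ref{lemma:key}(2) they are a well-poised generating set of $\gr_\nu R=R$, contrary to assumption. So the center is a point $p\in\Gamma$. Since $\nu(b_j^{d_i}/b_i^{d_j})=0$ for all $i,j$, none of $x_1,\dots,x_n$ vanishes at $p$.

Take a smooth projective surface $Y$ with birational morphisms $\pi:Y\to\oX$ and $Y\to C\times\PP^1$, where $\chi$ is the coordinate on $\PP^1$. The valuation $\nu$ belongs to the section $\Sigma\cong C$ given by $\chi=\infty$, and $\pi(\Sigma)=p$. As $R\subset F[\chi]$, all other components of $\pi^{-1}(\Gamma)$ lie in fibers of $Y\to C$. The section together with finitely many fibers is a tree of smooth curves, all rational except $\Sigma$. Hence the strict transform $\Gamma'$ of $\Gamma$ is isomorphic to $\PP^1$, and the connected curve $\pi^{-1}(p)$ meets it in a single point $p'$.

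Let $S\subset\Gamma'$ be the boundary of the generating set of $G$. It has at least two points and does not contain $p'$. The normalization of $G$ is the section ring of a $\QQ$-divisor $E$ on $\Gamma'$ of degree $e>0$. Its quotient by $G$ is supported in dimension at most one, so $\dim G_m=em+O(1)$. Attach to $0\neq f\in G_m$ the effective divisor $\dv f+mE$. For $P\in S$, the multiplicities of these divisors at $P$ take $\dim G_m$ values differing by integers. The largest is thus at least $em-O(1)$, and by $(*_P)$ it is attained by a monomial. Letting $m$ grow, we find a generator $x_i$ whose divisor is $ed_iP$.

Applying this to two points $P,Q\in S$ gives a Laurent monomial of degree zero with divisor $N(P-Q)$ for some $N>0$. It is regular on $\Gamma$ at $p$. In characteristic zero, it is unramified at $p'\in\PP^1$. So the local ring of $\Gamma$ at $p$ contains a uniformizer of its normalization, and $\Gamma$ is smooth at $p$. Near $p$, the ideal of $\Gamma$ in $\oX$ is generated by $x_0/\bx^a$, where $a\in\ZZ^n$ satisfies $a\cdot d=1$. Hence $\oX$ is smooth at $p$. But then all curves contracted to $p$ are rational, and $\Sigma$ is not.

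\emph{The case of one puncture.} Consider the normal surface
\[X'=\spec\bigoplus_{j\geq0}H^0(C,\lfloor-j\D(1)\rfloor)\chi^{-j},\]
and the curve $\Sigma\cong C$ in it defined by the summands with $j>0$. The elements of $R$ are regular on $X'\setminus\Sigma$, because $\D(u)\leq u\D(1)$. Fix $m>0$ with $m\D(1)$ integral. Given $Q\in\Sigma$, choose $h\in R_m$ such that $\dv h+m\D(1)$ avoids $Q$, and set $z=h\chi^m\in R$. Near $Q$, the function $1/z$ is regular with zero set $\Sigma$.

A valuation centered on $\Sigma$ or at one of its points thus has its center on $\oX$ in $\Gamma$. That center is not all of $\Gamma$, since a non-constant element of $R_0$ is regular on $X'$ and has a pole along $\Gamma$. By Zariski's main theorem, $X'\dashrightarrow\oX$ is defined along $\Sigma$ and contracts it to a point $p$.

Choose $i$ with $x_i(p)\neq0$. Then $1/b_i=x_0^{d_i}/x_i$ is regular and vanishes at $p$. So near $\Sigma$ the divisor of $b_i$ is a negative multiple of $\Sigma$. Let $f\chi^u$ be the term of highest degree in $b_i$; then $u>0$. For each $Q$, the function $b_i^m/z^u$ is a unit at $Q$, and it restricts to $f^m/h^u$ on $\Sigma$. Hence $\dv f+u\D(1)=0$ on $C$, so $\D(1)$ is $\QQ$-principal, a contradiction.
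\end{proof}

\begin{ex}\label{ex:bundle}
In characteristic zero, let $C$ be an elliptic curve with one puncture and let $L$ be a non-torsion line bundle on $C$. By Theorems \ref{thm:affine} and \ref{thm:noneq}, the total space of $L$ is a smooth affine surface with no well-poised embedding.

Now let $X$ be the total space of $L\oplus L^{-1}\oplus\mathcal O^{k}$, $k\geq0$, with the torus scaling the summands. By Theorem \ref{thm:affine} it is not equivariantly well-poised. However, a vector bundle with trivial determinant on a smooth affine curve is trivial, so $X\cong C\times\Aff^{k+2}$. The same theorem, applied to the standard torus action on this product, gives a well-poised embedding of $X$. Thus Theorem \ref{thm:noneq} does not extend to any higher dimension.
\end{ex}

\end{document}
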